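\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\Dt}{{\rm D}_t}
\newcommand{\Dx}{{\rm D}_x}
\newcommand{\B}{{\rm B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\par\noindent {\LARGE\bf Short proofs of the classification theorems\\ for generalized Burgers equations\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{144mm}{\small
We give short self-contained proofs of the two theorems of Pocheketa and Popovych
on the class of equations $u_t+uu_x+f(t,x)u_{xx}=0$:
the normalization theorem and the classification of regular reduction operators.
Both are derived from identities for the operator $\Dt+u\Dx+f\Dx^2$.
On solutions, this operator annihilates $1$, $u$ and $x-tu$,
and no functions of $(t,x,u)$ other than their linear combinations.
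As a result, the equivalence group is the affine group of the plane of $(u,x-tu)$.
The reduction operators are classified without the Hopf--Cole transformation
and without integrating the determining system in the case related to Lie symmetries.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Classification problems of group analysis are usually solved
by deriving a system of determining equations and integrating it case by case.
In this paper we show that most of this integration can be avoided
for the class of generalized Burgers equations
\begin{gather}\label{GBE}
\mathcal L_f\colon\quad L:=u_t+uu_x+f(t,x)u_{xx}=0
\qquad\text{with}\qquad f\ne0.
\end{gather}
All functions are smooth, all assertions are local, and subscripts of functions of $(t,x,u)$ mean partial derivatives.
We write $\Dt$ and $\Dx$ for the total derivatives and set
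\[
p:=u_x,\qquad w:=x-tu.
\]

The symmetry analysis of the class~\eqref{GBE} by Pocheketa and Popovych~\cite{PP17} contains two theorems.
The first one, on which the rest of their study rests, states that the class is normalized and gives its equivalence group.
The second one lists the regular reduction operators.
We prove both in full, as Theorems~\ref{ThmGroupoid} and~\ref{ThmRO} below, using no result of~\cite{PP17}.
The statements are not new. The proofs are simpler in three places.
\begin{itemize}\itemsep=0ex
\item
Instead of integrating the determining system for admissible transformations,
we observe that $\tilde u$ and $\tilde x-\tilde t\tilde u$ belong to the kernel of one linear operator,
and that this kernel is $\langle1,u,w\rangle$.
\item
In~\cite[Section~6.4]{PP17}, a system of five nonlinear ordinary differential equations is solved,
and the result is compared with the separately computed Lie symmetries.
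We replace both computations by one integrating factor.
\item
In~\cite[Section~6.2]{PP17} and~\cite{PP13}, the operators specific to the classical Burgers equation are found
through the Hopf--Cole transformation and a dimension count for solutions of the heat equation.
We only use that an affine function on a plane is determined by its values at three noncollinear points.
\end{itemize}
The steps that we keep from earlier work are credited in the corresponding sections.

The paper is organized as follows.
Section~\ref{SecBackground} fixes the terminology and introduces the linear operator.
The equivalence groupoid is found in Section~\ref{SecGroupoid},
and reduction operators are classified in Section~\ref{SecRO}.
The last section comments on the method.

\section{Theoretical background}\label{SecBackground}

A point transformation $\varphi$: $(\tilde t,\tilde x,\tilde u)=(T,X,U)(t,x,u)$
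maps $\mathcal L_f$ to $\mathcal L_{\tilde f}$ if its second prolongation
takes the manifold $L=0$ to the manifold $\tilde L=0$ of the second equation.
The triple $(f,\varphi,\tilde f)$ is then an \emph{admissible transformation},
and such triples form the \emph{equivalence groupoid} of the class.
The \emph{usual equivalence group}~$G^\sim$ consists of the point transformations of the space of $(t,x,u,f)$
that project to the space of $(t,x,u)$ and preserve the class.
The class is \emph{normalized} if each admissible transformation comes from an element of~$G^\sim$~\cite{PKE10}.

Let $Q=\tau\p_t+\xi\p_x+\eta\p_u$ be a vector field on the space of $(t,x,u)$,
$Q_{(2)}$ its second prolongation, and $Q[u]=\eta-\tau u_t-\xi u_x$ its characteristic.
It is a \emph{Lie symmetry} of~$\mathcal L_f$ if $Q_{(2)}L$ vanishes for $L=0$.
It is a \emph{regular reduction operator} of~$\mathcal L_f$ if $\tau\ne0$ and
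$Q_{(2)}L$ vanishes for $L=Q[u]=\Dt Q[u]=\Dx Q[u]=0$.
The latter condition is preserved by point transformations
and by multiplication of~$Q$ by nonvanishing functions~\cite{KP09,ZTP99}.
Reduction operators that differ by such a multiplier are identified.

Our main tool is the operator $\mathcal D:=\Dt+u\Dx+f\Dx^2$.
In terms of it, the standard prolongation formula~\cite[Section~2.3]{Olver} reads
\begin{gather}\label{Prolongation}
Q_{(2)}L=(\tau\Dt+\xi\Dx)L+(\mathcal D+p)Q[u].
\end{gather}
For any function $\Phi(t,x,u)$, the chain rule gives
\begin{gather}\label{DefB}
\mathcal D\Phi=\Phi_uL+\B\Phi,\qquad
\B\Phi:=\Phi_t+u\Phi_x+f(\Phi_{xx}+2\Phi_{xu}p+\Phi_{uu}p^2).
\end{gather}

\begin{lemma}\label{LemKernel}
$\B\Phi=0$ if and only if $\Phi$ is a linear combination of $1$, $u$ and~$w$ with constant coefficients.
\end{lemma}

\begin{proof}
The equation $\B\Phi=0$ means that $\Phi_{uu}=\Phi_{xu}=0$ and $\Phi_t+u\Phi_x+f\Phi_{xx}=0$.
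Differentiating the last equality with respect to~$u$ gives $\Phi_x=-\Phi_{tu}$, whence $\Phi_{xx}=0$.
Thus, for each~$t$, the function~$\Phi$ is affine in $(x,u)$ or, equivalently, in $(u,w)$.
Since $\p_t+u\p_x$ annihilates $u$ and~$w$,
the remaining condition $\Phi_t+u\Phi_x=0$ says exactly that the coefficients do not depend on~$t$.
\end{proof}

\section{Equivalence groupoid and equivalence group}\label{SecGroupoid}

Point transformations within the class~\eqref{GBE} were first computed by Kingston and Sophocleous~\cite{KS91}.
The result was restated in terms of normalization in~\cite{PP12,PP17};
see~\cite{OBP17,Poch} for wider classes.
As noted in~\cite{PP17} with reference to~\cite{GW92},
the equivalence algebra is isomorphic to ${\rm aff}(2,\mathbb R)$.
The functions $u$ and~$w$ are the classical first integrals of the characteristics of $u_t+uu_x=0$.
They also serve as coordinates in the modified hodograph transformation
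for the equations $u_t+uu_x=F(u_{xx})$; see~\cite{BL26} and references therein.

\begin{theorem}\label{ThmGroupoid}
The class~\eqref{GBE} is normalized, and its usual equivalence group~$G^\sim$ is formed by the transformations
\begin{gather}\label{Group}
\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\quad
\tilde x=\frac{\kappa x+\mu_1t+\mu_0}{\gamma t+\delta},\quad
\tilde u=\frac{\kappa(\gamma t+\delta)u-\kappa\gamma x+\mu_1\delta-\mu_0\gamma}{\Delta},\quad
\tilde f=\frac{\kappa^2}{\Delta}f.
\end{gather}
Here $\Delta:=\alpha\delta-\beta\gamma\ne0$, $\kappa\ne0$, and the constant tuple
$(\alpha,\beta,\gamma,\delta,\kappa,\mu_0,\mu_1)$ matters only up to a nonzero factor.
\end{theorem}

\begin{proof}
Let $\varphi=(T,X,U)$ map $\mathcal L_f$ to $\mathcal L_{\tilde f}$.
We first show that $T=T(t)$ and $X=X(t,x)$.
This is known~\cite{IPS10,KS98}, and we include the argument for completeness.
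Let $A$ be the matrix of total derivatives of $(T,X)$, and let $J:=U_u-\tilde u_{\tilde t}T_u-\tilde u_{\tilde x}X_u$.
The Jacobian of~$\varphi$ equals $J\det A$, so $J\ne0$.
Differentiating $\tilde u(T,X)=U$ twice, we see that the Hessians of $u$ and~$\tilde u$ are related by
$A^{\mathsf T}\tilde HA=JH$ modulo terms without second derivatives.
Hence $u_{tt}$ enters~$\tilde L$ with the coefficient $\tilde fJ(\Dx T/\det A)^2$.
As $u_{tt}$ is unconstrained on~$\mathcal L_f$, we get $T_x+T_up=0$, i.e., $T=T(t)$. Then
\begin{gather}\label{Chain}
\tilde u_{\tilde x}=\frac{\Dx U}{\Dx X},\qquad
\tilde u_{\tilde t}=\frac{\Dt U-\tilde u_{\tilde x}\Dt X}{T_t},\qquad
\tilde u_{\tilde x\tilde x}=\frac{\Dx^2U-\tilde u_{\tilde x}\Dx^2X}{(\Dx X)^2}.
\end{gather}
So $\tilde L$ is affine in $(u_t,u_{xx})$ with the coefficients $J/T_t$ and $J\tilde f/(\Dx X)^2$.
Their ratio must be the same as in~$L$, that is, $T_t\tilde f=(X_x+X_up)^2f$.
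The left-hand side does not involve~$p$, and therefore
\begin{gather}\label{Projectable}
T=T(t),\qquad X=X(t,x),\qquad T_t\tilde f=X_x^2f.
\end{gather}

For any point transformation satisfying~\eqref{Projectable}, the formulas~\eqref{Chain} and~\eqref{DefB} give
\[
T_t\tilde L=\mathcal DU-\tilde u_{\tilde x}(\mathcal DX-T_tU)=U_uL+\B U-K(U_x+U_up),
\qquad K:=\frac{\B X-T_tU}{X_x},
\]
where $K$ is free of~$p$.
Such a transformation is thus admissible if and only if $\B U=K(U_x+U_up)$.
The coefficients of $p^2$ and~$p$ in this equation show that $U_{uu}=0$
and that $K=2fU_{xu}/U_u$ does not depend on~$u$.
The only term quadratic in~$u$ is then $u^2U_{xu}$, so $U_{xu}=0$ and $K=0$.
Admissibility therefore amounts to $\B U=0$ and $\B X=T_tU$, i.e., to
\[
\B U=0,\qquad \B(X-TU)=0.
\]
By Lemma~\ref{LemKernel}, this means that $\tilde u$ and $\tilde w:=\tilde x-\tilde t\tilde u$ are affine functions of $(u,w)$,
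\begin{gather}\label{Affine}
\tilde u=\delta u-\gamma w+c_1,\qquad \tilde w=-\beta u+\alpha w+c_2,
\end{gather}
where $\Delta\ne0$ because $\varphi$ is invertible.

It remains to read off the components.
The function $X=\tilde w+T\tilde u$ is independent of~$u$ exactly when $T=(\alpha t+\beta)/(\gamma t+\delta)$.
Then $X=(\alpha-\gamma T)x+c_1T+c_2$ and $\tilde f=\Delta f$.
This is~\eqref{Group} with $\kappa=\Delta$, $\mu_1=\alpha c_1+\gamma c_2$ and $\mu_0=\beta c_1+\delta c_2$.
Any tuple in~\eqref{Group} is brought to this form by the factor $\kappa/\Delta$.
Conversely, every transformation~\eqref{Group} satisfies~\eqref{Projectable} and~\eqref{Affine},
so it is admissible for every~$f$.
Hence these transformations constitute~$G^\sim$ and generate the whole groupoid.
\end{proof}

In other words, $G^\sim$ is the affine group of the plane of $(u,w)$,
and it multiplies~$f$ by the determinant of the linear part.

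\section{Reduction operators}\label{SecRO}

Reduction operators, also called nonclassical symmetries, originate in~\cite{BC69}.
For the classical Burgers equation, their partition into the cases $\xi_u\in\{1,-\frac12,0\}$ is due to~\cite{ABH93,Pucci92}.
The case $\xi_u=-\frac12$ was linearized in~\cite{AH02,Mans99}
and expressed through solutions of the Burgers equation in~\cite{PP13}.
For general~$f$, the classification was announced in~\cite{PP12} and proved in~\cite{PP17}.

Below, $|\cdot,\cdot,\cdot|$ is the determinant with the indicated columns, and
\[
y:=2u_x+u^2,\qquad z:=4u_{xx}+6uu_x+u^3.
\]

\begin{theorem}\label{ThmRO}
Modulo~$G^\sim$, the regular reduction operators of equations from the class~\eqref{GBE}
are precisely the following.
\begin{enumerate}\itemsep=0ex
\item
The operator $\p_t+u\p_x$, for every~$f$.
\item
The Lie symmetries of~$\mathcal L_f$ with $\tau\ne0$.
\item
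The operators $\p_t-(\theta_t/\theta_x)\p_x$ for $f=-1/\theta_x$, where $\theta_x\ne0$ and,
for some function~$h$,
\begin{gather}\label{Theta}
\theta_t=\frac{\theta_{xx}}{\theta_x}+h(\theta)\theta_x.
\end{gather}
\item
For $f=1$, the operators
\begin{gather}
Q=\p_t+\left(-\tfrac12u+\xi^0\right)\p_x+\left(\tfrac14u^3-\tfrac12\xi^0u^2+\eta^1u+\eta^0\right)\p_u
\label{Cubic}
\end{gather}
with
\begin{gather}
\xi^0=\frac12\frac{|\bar e,\bar u,\bar z|}{|\bar e,\bar u,\bar y|},\qquad
\eta^1=\frac14\frac{|\bar e,\bar y,\bar z|}{|\bar e,\bar u,\bar y|},\qquad
\eta^0=-\frac14\frac{|\bar u,\bar y,\bar z|}{|\bar e,\bar u,\bar y|}.
\label{Cramer}
\end{gather}
Here $\bar e=(1,1,1)^{\mathsf T}$, $\bar u$ is a column of three solutions of~$\mathcal L_1$,
$\bar y$ and $\bar z$ are the columns of the corresponding values of $y$ and~$z$,
and $|\bar e,\bar u,\bar y|\ne0$.
\end{enumerate}
\end{theorem}

The rest of the section is the proof. We set $\tau=1$ and denote
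\[
\sigma:=\xi-u,\qquad \nu:=\frac{f_t+\xi f_x}f-2\xi_x,\qquad m:=\nu-2\xi_up.
\]
The components of~$Q_{(2)}$ corresponding to $u_t$, $u_x$ and $u_{xx}$ are
$\Dt\eta-p\Dt\xi$, $\Dx\eta-p\Dx\xi$ and $\Dx^2\eta-p\Dx^2\xi-2u_{xx}\Dx\xi$.
Hence $Q_{(2)}L=\mathcal D\eta-p(\mathcal D\xi-\eta)+mfu_{xx}$.
Substituting~\eqref{DefB} and $fu_{xx}=L+Q[u]+\sigma p-\eta$, we obtain the identity
\begin{gather}\label{Master}
\begin{split}
&Q_{(2)}L=(\eta_u-\xi_up+m)L+mQ[u]+R,\\
&R:=\B\eta-p(\B\xi-\eta)+m(\sigma p-\eta).
\end{split}
\end{gather}
(Representations of $Q_{(2)}L$ through $L$ and $Q[u]$ are discussed in~\cite{KP09}.)
The function~$R$ depends only on $(t,x,u,p)$, and these are coordinates on the manifold $L=Q[u]=\Dt Q[u]=\Dx Q[u]=0$.
So $Q$ is a reduction operator if and only if $R=0$. In powers of~$p$,
\begin{gather*}
R=-f\xi_{uu}p^3+(f\eta_{uu}-2f\xi_{xu}-2\xi_u\sigma)p^2+R_1p+R_0,\\
R_1=(2\xi_u+1)\eta+2f\eta_{xu}+\nu\sigma-\xi_t-u\xi_x-f\xi_{xx},\\
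R_0=\eta_t+u\eta_x+f\eta_{xx}-\nu\eta.
\end{gather*}

Let $R=0$. The first two coefficients show that $k:=\xi_u$ is independent of~$u$
and that $\eta$ is a polynomial in~$u$ of degree at most three, with the coefficient $k(k-1)/(3f)$ of~$u^3$.
In particular, we may let $u$ take all real values.
The only term of~$R_1$ that can be cubic in~$u$ is $(2k+1)\eta$.
Thus $k$ is one of the constants $1$, $-\frac12$, $0$, and
\begin{gather}\label{EtaUU}
f\eta_{uu}=2k\sigma.
\end{gather}
Consequently $2f\eta_{xuu}=4k(\xi_x-\sigma f_x/f)$ and $\nu_u=kf_x/f$,
and the equation $\p_uR_1=0$ becomes
\begin{gather}\label{Separating}
(2k+1)f(\eta_u+\xi_x)+(k-1)(f_t+\xi f_x)-3k\sigma f_x=0.
\end{gather}

\subsection{\texorpdfstring{Trivial case $\boldsymbol{\xi_u=1}$}{Trivial case}}

Here $\sigma_u=0$, and~\eqref{Separating} reads $f(\eta_u+\xi_x)=\sigma f_x$.
Hence $\eta_{uu}=0$, so $\sigma=0$ by~\eqref{EtaUU}, and then $\eta_u=0$.
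Now $R_1=3\eta$, which leaves $Q=\p_t+u\p_x$.
For this operator, $R=-p\,\B u=0$ whatever $f$ is. This is \emph{item~1}.

\subsection{\texorpdfstring{Case $\boldsymbol{\xi_u=-\frac12}$}{Case of the Burgers equation}}

The equation~\eqref{Separating} reads $f_t+uf_x=0$, so $f$ is a constant.
The scaling $(\tilde t,\tilde x,\tilde u)=(ft,x,u/f)$ sets $f=1$ and does not change~$\xi_u$.
By~\eqref{EtaUU}, the operator~$Q$ has the form~\eqref{Cubic} for some functions $\xi^0$, $\eta^1$, $\eta^0$ of $(t,x)$.

For an arbitrary vector field of the form~\eqref{Cubic}, we have
\begin{gather}\label{Plane}
4(L+Q[u])=z-2\xi^0y+4\eta^1u+4\eta^0.
\end{gather}
By Cramer's rule, the formulas~\eqref{Cramer} therefore say exactly that
the three solutions in~$\bar u$ satisfy $Q[u]=0$.
(Recovering an operator from its invariant solutions in this way is an idea from~\cite{PP13,Pop08}.)
For the same vector fields, the terms with $p^3$ and $p^2$ in~$R$ vanish,
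$R_1=2\eta^1_x-\xi^0_t-2\xi^0\xi^0_x-\xi^0_{xx}$, and $R_0-\frac12R_1u^2$ is affine in~$u$.
Thus, at each point $(t,x)$, \emph{the function $R$ is affine in $(u,y)$}.
Finally, by~\eqref{Prolongation} and~\eqref{Master}, along any function with $Q[u]=0$ we have
\begin{gather}\label{Transport}
(\Dt+\xi\Dx)L=(\eta_u-\xi_up+m)L+R.
\end{gather}

Suppose that $Q$ is given by~\eqref{Cramer}.
Then~\eqref{Transport} shows that $R$ vanishes along each of the three solutions.
At every $(t,x)$, their values $(u,y)$ are three noncollinear points, and so $R=0$.

Conversely, let $R=0$, and fix a point $(t_0,x_0)$.
On the line $t=t_0$, equate the right-hand side of~\eqref{Plane} to zero.
This is a second-order ordinary differential equation, which we solve with any prescribed values of $(u,y)$ at~$x_0$.
Extend its solution to a solution of $Q[u]=0$ by the method of characteristics.
Then $L=0$ for $t=t_0$ by~\eqref{Plane}, and hence near $(t_0,x_0)$ by the linear homogeneous equation~\eqref{Transport}.
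Three noncollinear choices of $(u,y)$ give three $Q$-invariant solutions with $|\bar e,\bar u,\bar y|\ne0$,
so~\eqref{Cramer} holds. This is \emph{item~4}.

\subsection{\texorpdfstring{Case $\boldsymbol{\xi_u=0}$}{Projectable case}}

Now $\eta_{uu}=0$, and the coefficient of~$u^2$ in~$R_0$ is~$\eta_{xu}$.
We can therefore write
\[
\eta=a(t)(u-\xi)+\rho(t,x).
\]
The equation~\eqref{Separating} and the equation $R_1=0$ at $u=\xi$ take the form
\begin{gather}\label{System1}
f_t+\xi f_x=(a+\xi_x)f,\qquad \xi_t+\xi\xi_x+f\xi_{xx}=\rho.
\end{gather}
In view of them, $m=\nu=a-\xi_x$ and
$R_0=(\rho_x+a_t-a^2)(u-\xi)+\rho_t+(\xi\rho)_x+f\rho_{xx}-2a\rho$.
So $R=0$ is equivalent to~\eqref{System1} together with
\begin{gather}\label{System2}
\rho_x=a^2-a_t,\qquad \rho_t+(\xi\rho)_x=2a\rho.
\end{gather}
The pole argument in the next lemma is a shortened form of the one in~\cite[Section~6.3]{PP17}.

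\begin{lemma}\label{LemDichotomy}
Each point has a neighborhood in which $\rho\equiv0$ or $\xi_{xx}\equiv0$.
\end{lemma}

\begin{proof}
By~\eqref{System2}, the function~$\rho$ is affine in~$x$ and solves a linear homogeneous transport equation.
If $\rho(t_0,\cdot)\equiv0$, then $\rho\equiv0$ near the given point $(t_0,x_0)$.
Otherwise $\rho(t,\cdot)\not\equiv0$ for all $t$ close to~$t_0$.
By continuity, it then suffices to prove that $\xi_{xx}=0$
over the $t$-intervals where $\rho_x$ vanishes identically or nowhere.

In the first case, $\xi_x=2a-\rho_t/\rho$ depends on~$t$ only.
In the second case, put $s:=\rho/\rho_x$, so that $s_x=1$.
Since $\xi\rho$ is at most quadratic in~$x$, the function~$\xi$ is the sum of $r(t)/s$ and a function affine in~$s$.
Wherever $r\ne0$, the second equation of~\eqref{System1} shows that
$f=s^3(\rho-\xi_t-\xi\xi_x)/(2r)$ is a polynomial in~$s$ with constant term $r/2$.
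The first equation of~\eqref{System1} is then an identity of Laurent polynomials in~$s$.
Its only term with a double pole is $\xi_xf=-\frac12r^2s^{-2}+\cdots$, which is impossible.
Hence $r=0$.
\end{proof}

\noindent{\bf Subcase $\boldsymbol{\xi_{xx}=0}$.}
Here $m=a-\xi_x$ depends on~$t$ only. Take a nonvanishing $\tau(t)$ with $\tau_t=-m\tau$.
By~\eqref{Prolongation} and~\eqref{Master},
\[
(\tau Q)_{(2)}L=\tau Q_{(2)}L+\tau_tQ[u]=\tau(a+m)L.
\]
Thus $\tau Q$ is a Lie symmetry.
Conversely, any Lie symmetry with $\tau\ne0$ is a regular reduction operator by definition.
This is \emph{item~2}.

\medskip

\noindent{\bf Subcase $\boldsymbol{\rho=0}$.}
Here $a_t=a^2$, so $a=-\gamma/(\gamma t+\delta)$ with constants $(\gamma,\delta)\ne(0,0)$.
This means that $Q$ annihilates $\delta u-\gamma w=(\gamma t+\delta)u-\gamma x$.
By~\eqref{Affine}, an equivalence transformation makes this function the new~$u$.
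It preserves the condition $\xi_u=0$ and gives $\eta=0$, i.e., $a=\rho=0$.
Then~\eqref{System2} holds trivially, and we treat~\eqref{System1} with the potential introduced in~\cite{PP12}.

The first equation of~\eqref{System1} is now $(1/f)_t+(\xi/f)_x=0$.
It holds if and only if $f=-1/\theta_x$ and $\xi=-\theta_t/\theta_x$ for some function~$\theta$ with $\theta_x\ne0$.
Differentiating that equation, in its form $f_t+\xi f_x=\xi_xf$, with respect to~$x$, we get $Qf_x=f\xi_{xx}$.
So the second equation of~\eqref{System1} is $Q(\xi+f_x)=0$.
Since $Q\theta=0$, it holds if and only if $\xi+f_x=-h(\theta)$ for some function~$h$, which is~\eqref{Theta}.
This is \emph{item~3}, and the proof of Theorem~\ref{ThmRO} is complete.\hfill$\square$

\section{Conclusion}

Both proofs keep the invariance conditions in the form of identities for the operator~$\mathcal D$.
For point transformations, the identity places $\tilde u$ and $\tilde w$ in a three-dimensional space of functions,
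which explains why the equivalence group is affine and why it serves all values of~$f$ at once.
For vector fields, the identity~\eqref{Master} is used three times:
its remainder gives the determining equations,
its term with~$L$ propagates invariant solutions,
and its term with~$Q[u]$ supplies the factor that turns a reduction operator into a Lie symmetry.
The classification holds near every point, with no genericity assumption,
and it needs from Theorem~\ref{ThmGroupoid} only that the transformations~\eqref{Group} preserve the class.
The other results of~\cite{PP17}, on the Lie symmetry extensions, Lie reductions,
conservation laws and potential symmetries, are not reconsidered here.

\end{document}
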